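\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{typearea}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\IC}{{\bf C}}
\newcommand{\IQ}{{\bf Q}}
\newcommand{\IQbar}{\overline{\bf Q}}
\newcommand{\IZ}{{\bf Z}}
\newcommand{\IF}{{\bf F}}
\newcommand{\Gm}{\widehat{\bf G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title{Six unlikely intersection problems with an arbitrary abscissa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger, Jones and Masser posed six problems on the Legendre curve $E_t$. The one without an explicit solution asks for the $t$ such that a point with abscissa $2$ is torsion on $E_t$ while $E_{-t}$ has complex multiplication. We prove that there are none. We also list the solutions for every rational abscissa, with complex multiplication on either $E_t$ or $E_{-t}$. For an arbitrary complex abscissa we show that there are at most $30$, respectively $10^{20}$, solutions.
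\end{abstract}
\maketitle

\section{Introduction}

A complex number $t\ne0,1$ determines the elliptic curve
\[
E_t:\ y^2=x(x-1)(x-t),\qquad j(E_t)=2^8\frac{(t^2-t+1)^3}{t^2(1-t)^2}.
\]
Fix $\alpha\in\IC\ssm\{0,1\}$. Following Habegger, Jones and Masser \cite{HJM}, who took $\alpha=2$, we number four properties of $t$:
\begin{enumerate}
\item $E_t$ has complex multiplication (CM);
\item $E_{-t}$ has CM;
\item the point $P=(\alpha,*)$ has finite order $n$ on $E_t$;
\item $t$ is a root of unity.
\end{enumerate}
For each of the six pairs of properties one wants to find all $t$ having both.

The pairs $\{1,2\}$, $\{1,4\}$ and $\{2,4\}$ do not involve $\alpha$, and their solutions are listed in \cite{HJM}. The pair $\{3,4\}$ was settled by Stoll \cite{Stoll}: there is no solution for $\alpha=2$, and there are at most three for any $\alpha$. We prove results of the same two kinds for the remaining pairs.

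For $\{1,3\}$ the three solutions with $\alpha=2$ were found in \cite{HJM}, where the authors ask for a description of all solutions with rational $\alpha$. For algebraic $\alpha$, Binyamini, Jones, Schmidt and Thomas \cite[Theorem 1.3]{BJST} give an effective bound, which grows with the degree of $\alpha$. Theorem \ref{thm:13} answers the question on rational $\alpha$, and shows that no complex $\alpha$ admits more than $30$ solutions.

For $\{2,3\}$ and $\alpha=2$ it is proved in \cite{HJM} that $n\le10^{10^{19}}$ and that the discriminant is less than $2\cdot10^{32}$ in modulus. We know of no later improvement. By Theorem \ref{thm:23rat} there is no solution, so all six original problems are now solved explicitly. The theorem covers every rational $\alpha$. The only solutions with $n>2$ are
\[
\alpha=-1,\qquad (t-1)^4=64t(t+1)^2,
\]
where $n=8$ and $E_{-t}$ has CM by $\IZ[\sqrt{-5}]$. Theorem \ref{thm:23all} says that no complex $\alpha$ admits more than $10^{20}$ solutions, whatever its degree and height. We do not claim that the constants $30$ and $10^{20}$ are sharp.

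The proofs use Galois theory and $p$-adic analysis, and need no computer. They draw on several known ideas. The $2$-adic study of the duplication map is due to Stoll and to Mavraki, see \cite{Stoll}. The use of Galois homotheties on torsion points goes back to Lang \cite{LangDiv}, and that of a polynomial in Frobenius killing all torsion to Hrushovski \cite{Hru}. Lemma \ref{lem:inertia} adapts a trick of Boxall \cite{Boxall}. We treat ramified points by differentiating them, as Coleman \cite{Coleman} did. We treat unramified points modulo $p^2$, as Raynaud \cite{Raynaud} did and as Buium and Poonen \cite{BP} did for CM points mapping to a fixed elliptic curve.

We write $T(\alpha)$ for the set of $t$ with the third property. For the CM curve under discussion, $K$ is the CM field, and $f$ and $D$ are the conductor and discriminant of the endomorphism ring. The notation $v\mid p$ means that $v$ is the valuation, with $v(p)=1$, given by an embedding $\IQbar\to\IQbar_p$. Finally $\IQ_{p^2}$ is the unramified quadratic extension of $\IQ_p$, and $\chi=(\chi_p)_p$ is the cyclotomic character.

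\section{$(\alpha,*)$ is torsion and $E_t$ has CM $\{1,3\}$}

Our result on the pair $\{1,3\}$ is this.

\begin{theorem}\label{thm:13}
For each $\alpha\in\IC\ssm\{0,1\}$ there are at most $30$ values $t\in T(\alpha)$ such that $E_t$ has CM. For rational $\alpha$ these values are $t=\alpha\in\{-1,\frac12,2\}$, with $n=2$, and the roots of
\[
t^2+14t+1\ \ (\alpha=-1),\qquad 16t^2-16t+1\ \ (\alpha=\tfrac12),\qquad t^2-16t+16\ \ (\alpha=2),
\]
with $n=6$.
\end{theorem}

We first collect formulas and lemmas that serve in all sections. If $Q\in E_t$ has abscissa $x$, then $Q+(0,0)$ and $Q+(t,0)$ have abscissas $t/x$ and $t+t(t-1)/(x-t)$. With $(e_1,e_2,e_3)=(0,1,t)$ we have
\begin{equation}\label{eq:mult}
x(2Q)=\frac{(x^2-t)^2}{4x(x-1)(x-t)},\qquad x(3Q)-e_i=(x-e_i)\frac{g_i(x,t)^2}{g_0(x,t)^2},
\end{equation}
where
\begin{align*}
g_0&=t^2+(4x^3-6x^2)t+4x^3-3x^4, & g_1&=(4x-3)t^2-(6x^2-4x)t+x^4,\\
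g_2&=(1-4x)t^2+6x^2t+x^4-4x^3, & g_3&=t^2-(4x^3-6x^2+4x)t+x^4.
\end{align*}
Thus $n=2$ means $t=\alpha$. If $n=4$ then $t$ is $\alpha^2$, $\alpha(2-\alpha)$ or $\alpha^2/(2\alpha-1)$. If $n\in\{3,6\}$ then some $g_i(\alpha,t)$ vanishes. Three points with abscissas $x_1,x_2,x_3$ have sum zero, after suitable changes of sign, if and only if
\begin{equation}\label{eq:add}
(x_1x_2+x_2x_3+x_3x_1-t)^2=4x_1x_2x_3(x_1+x_2+x_3-1-t).
\end{equation}

The substitutions $x\mapsto1-x$ and $x\mapsto x/t$ give $E_t\cong E_{1-t}$ and $E_t\cong E_{1/t}$. Applying them to $P$ and to $P+(0,0)$ shows that the condition $t\in T(\alpha)$ is invariant under
\begin{equation}\label{eq:sym}
(\alpha,t)\mapsto(1-\alpha,1-t),\qquad(\alpha,t)\mapsto(1/\alpha,1/t).
\end{equation}
If $E_s$ has CM then $j(E_s)$ is an algebraic integer. So $s$ and $1-s$ are units outside $2$, and $|v(s)|\le4$ for $v\mid2$. If $s$ is also rational, then $s\in\{-1,\frac12,2\}$.

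\begin{lemma}\label{lem:int}
Let $v\mid p$ and $v(t)\ge0$. If $Q\ne0$ is torsion on $E_t$ and $v(x(Q))<0$, then $p$ is odd, $Q$ has order $p^k$ for some $k\ge1$, and $v(x(Q))\ge-2/(p^k-p^{k-1})$.
\end{lemma}
\begin{proof}
For $p=2$ each duplication would lower $v(x)$ by $2$, so $Q$ would have infinite order. For odd $p$ apply \cite[Theorem IV.6.1]{Sil} to the formal group.
\end{proof}

Part (i) of the next lemma is essentially in \cite{Stoll}.

\begin{lemma}\label{lem:rat}
Let $\alpha$ be rational and $t\in T(\alpha)\ssm\{\alpha\}$.
\begin{enumerate}
\item[(i)] If $v\mid2$ and $a=v(\alpha)>0$, then $v(t)\ge a+1$. Equality holds if $a=1$ and $n\ne4$.
\item[(ii)] We have $t\notin\{-1,\pm\frac12,\pm2\}$.
\item[(iii)] If $t$ is irrational and a unit outside $2$, then $\alpha=\pm2^a$ with $a\in\IZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $v(t)<0$, the torsion abscissa $x(2P)/t$ on $E_{1/t}$ has valuation $-2-a$, against Lemma \ref{lem:int}. So $v(t)\ge0$, and $v(x(2P))\ge0$ reads
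\[
2v(\alpha^2-t)\ge2+a+v(\alpha-t).
\]
If $v(t)<a+1$, this gives $2v(t)\ge2+a+\min\{a,v(t)\}$, which is impossible. If $a=1$ and $v(t)>2$, then $v(x(2P))=0$, so $v(x(4P))<0$ unless $4P=0$.

(ii) One of $\alpha,1-\alpha,1/\alpha$ has positive $2$-adic valuation. By (i) and (\ref{eq:sym}), one of $t,1-t,1/t$ has valuation at least $2$.

(iii) Otherwise we may assume by (\ref{eq:sym}) that $v(\alpha)\le-1$ for some $v\mid p$ with $p$ odd. Lemma \ref{lem:int} gives $p=n=3$. Then $g_0(\alpha,\cdot)$ is the minimal polynomial of $t$, but the trace $6\alpha^2-4\alpha^3$ is not integral at $3$.
\end{proof}

\begin{lemma}\label{lem:rel}
Let $\alpha_1,\dots,\alpha_k\in\IC\ssm\{0,1\}$ be distinct, with $k\le5$, and let $m_1,\dots,m_k$ be integers, not all zero. There are at most $2^9(\sum|m_i|)^2$ values of $t$ such that $\sum m_iP_i=0$ for some points $P_i=(\alpha_i,*)$ on $E_t$.
\end{lemma}
\begin{proof}
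We may assume that no $m_i$ is zero. Regard the $P_i$ as points over the field $\IC(t,\sqrt{\alpha_1-t},\dots,\sqrt{\alpha_k-t})$, of degree $2^k$ over $\IC(t)$. They have infinite order, as $P_i$ is ramified at the place $t=\alpha_i$ of good reduction. Changing the sign of one square root at a time shows that they are independent.

Put $h(Q)=1+2^{-k}\deg x(Q)$. Then $h(m_iP_i)\le2m_i^2$. Since (\ref{eq:add}) is quadratic in each of its four variables, $h(Q+Q')\le2h(Q)+2h(Q')$ for independent $Q,Q'$. Three rounds of additions give $h(\sum m_iP_i)\le16\sum m_i^2$. So $x(\sum m_iP_i)$ has at most $2^9\sum m_i^2$ poles, and each $t$ in question lies below a pole.
\end{proof}

\begin{lemma}\label{lem:cm}
Suppose that $E=E_s$ has CM.
\begin{enumerate}
\item[(i)] If $\sigma\in\Gal(\IQbar/\IQ)$ is non-trivial on $K$, then $\sigma^2$ fixes $s$ and acts on the torsion of $E$ as $\pm\chi(\sigma)$.
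\item[(ii)] Let $p\nmid f$ be inert in $K$ and let $\sigma\in\Gal(\IQbar_p/\IQ_{p^2})$ lift Frobenius. There is an isomorphism $\iota:E^\sigma\to E$ with $\iota(\sigma Q)=pQ$ for all $Q$ of finite order prime to $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the main theorem of complex multiplication \cite[Theorem 5.4]{Shimura}. In (i), $\sigma^2$ is the transfer of $\sigma$ to $K$, so it corresponds to the id\`ele $\chi(\sigma)^{-1}$. Hence there is an isomorphism $\iota:E^{\sigma^2}\to E$ with $\iota(\sigma^2Q)=\chi(\sigma)Q$ for torsion $Q$. It respects the ordered points of order $2$, so $\sigma^2s=s$ and $\iota=\pm1$. In (ii) the id\`ele is $p$ times a unit at $p$, and $1$ elsewhere. Its inverse divides the period lattice by $p$, and $\iota$ comes from multiplying back by $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:13}]
We may assume that $\alpha$ is algebraic. Let $u\in\widehat\IZ^\times$ have component $1$ at $2$ and component $2$ at all odd primes, so that $u^2-3u+2=0$. Fix $\sigma$ with $\chi(\sigma)=u$. For any solution $t$, either $\sigma$ or its product with complex conjugation is non-trivial on $K$. Let $\tau$ be the square of that element. There are only two possibilities for $\tau$, and $\tau^i\alpha=x(u^iP)$ by Lemma \ref{lem:cm}(i).

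Suppose $\tau\alpha\ne\alpha$. We have $u^2P-3uP+2P=0$. In (\ref{eq:add}) substitute $\tau^2\alpha$ and the expressions (\ref{eq:mult}) for the triple of $(\tau\alpha,*)$ and the double of $(\alpha,*)$. Clearing denominators gives an equation for $t$ of degree at most $8+4+2=14$. It is non-trivial by Lemma \ref{lem:rel}, because $\tau\alpha$ differs from $\alpha$ and $\tau^2\alpha$.

If $\tau\alpha=\alpha$ then $uP=\pm P$, so $n$ is $3$, $6$ or a power of $2$. In total at most $8$ values of $t$ have $n\in\{3,6\}$. For powers of $2$ we repeat the construction with $\chi_2(\sigma)=3$ and get two possible values of $x(3P)$. By (\ref{eq:mult}) and Lemma \ref{lem:rel} each is attained for at most $4$ values of $t$. So the number of solutions is at most $\max\{14+14,14+8+8\}=30$.

Now let $\alpha$ be rational. The case $t=\alpha$ is clear. Otherwise $t$ is irrational by Lemma \ref{lem:rat}(ii). By (iii) both $\alpha$ and $1-\alpha$ are units outside $2$, so by (\ref{eq:sym}) we may take $\alpha=2$. Lemma \ref{lem:cm}(i) gives $\chi(\sigma)\equiv\pm1\bmod n$ whenever $\sigma$ is non-trivial on $K$. Such $\sigma$ generate $\Gal(\IQbar/\IQ)$, so $(\IZ/n\IZ)^\times=\{\pm1\}$. As $t$ is irrational, $n\in\{3,6\}$. The polynomials $g_i(2,t)$ are
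\[
t^2+8t-16,\qquad5t^2-16t+16,\qquad-7t^2+24t-16,\qquad t^2-16t+16.
\]
Only for the last are $t$ and $1-t$ units outside $2$. Its roots have $j(E_t)=54000$, the singular modulus of discriminant $-12$. Its images under (\ref{eq:sym}) are the polynomials in the theorem. They are proportional to $g_3(\alpha,t)$, so $n=6$.
\end{proof}

\section{$(\alpha,*)$ is torsion and $E_{-t}$ has CM $\{2,3\}$: rational $\alpha$}

We turn to the pair $\{2,3\}$ and begin with the complete list for rational abscissas.

\begin{theorem}\label{thm:23rat}
Let $\alpha\in\IQ\ssm\{0,1\}$ and $t\in\IC\ssm\{0,\pm1\}$. Then $t\in T(\alpha)$ and $E_{-t}$ has CM if and only if
\[
t=\alpha\in\{-2,-\tfrac12\},\qquad\text{or}\qquad\alpha=-1\ \text{ and }\ (t-1)^4=64t(t+1)^2.
\]
The order $n$ is $2$ in the first case and $8$ in the second. In particular there is no solution with $\alpha=2$.
\end{theorem}

Put $J(X)=256(X+1)^3/X$. The quotient $E_s'$ of $E_s$ by the point $(1,0)$ is the curve $y^2=x(x^2-2(2-s)x+s^2)$. Hence
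\begin{equation}\label{eq:J}
j(E_s)=J(c),\qquad j(E_s')=J(16/c)=\frac{16(c+16)^3}{c^2},\qquad\text{where }c=\frac{s^2}{1-s}.
\end{equation}
We need the valuation $h$ of the Hasse invariant of a CM curve at $v\mid p$, computed on a model with good reduction. It is $0$ if $p$ splits in $K$. Otherwise, with $m=v(f)$,
\begin{equation}\label{eq:hasse}
\min\Bigl\{h,\frac p{p+1}\Bigr\}=
\begin{cases}p^{-m}/2&\text{if $p$ ramifies in $K$,}\\ p^{1-m}/(p+1)&\text{if $p$ is inert in $K$;}\end{cases}
\end{equation}
see Gross \cite{Gross} or \cite[Section 4]{HMR}. The exponent $15$ in the next lemma goes back to Berwick and to Gross and Zagier \cite{GZ}.

\begin{lemma}\label{lem:local}
Suppose that $E_s$ has CM and put $j=j(E_s)$.
\begin{enumerate}
\item[(i)] Let $v\mid2$. If $v(j)=6$ then $f$ is odd. If $v(j)>6$ then $v(j)\ge15$.
\item[(ii)] Let $v\mid3$. If $v(1+s)>\frac12$ then $s\in\IQ_9$.
\item[(iii)] If $s$ is irrational and $v(s)>0$ for all $v\mid2$, then $s/(s-1)$ is conjugate to $s$.
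\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write the curve in Hesse form $X^3+Y^3+Z^3=bXYZ$, so that
\[
j=\frac{b^3(b^3+216)^3}{(b^3-27)^3}.
\]
As $j$ is integral, this model has good reduction at $v$, and its Hasse invariant is $b$. We have $v(j)=12v(b)$ if $v(b)<1$, and $v(j)\ge12$ otherwise. So $v(j)=6$ means $v(b)=\frac12$, and then $f$ is odd by (\ref{eq:hasse}).

If $v(j)>6$, then (\ref{eq:hasse}) shows that $2$ is inert and $f$ is odd. The parameter $b$ is a coordinate, defined over $\IQ(\sqrt{-3})\subset\IQ_4$, on the modular curve of full level $3$. Since $2\equiv-1\bmod3$, Lemma \ref{lem:cm}(ii) shows that all lifts of Frobenius fix $b$. Hence $b\in\IQ_4$. Now either $v(b)\ge2$, or $b/2$ is a unit with $(b/2)^3\equiv1\bmod2$ and so $v(b^3+216)\ge4$. In both cases $v(j)\ge15$.

(ii) The Hasse invariant of $E_s$ at $3$ is $-(1+s)$. By (\ref{eq:hasse}), $3$ is inert and $3\nmid f$. Lemma \ref{lem:cm}(ii), applied to the points of order $2$, gives $s\in\IQ_9$.

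(iii) We claim that $s\notin\IQ(j)$. If $D$ is odd, some conjugate of $j$ is real and at most $0$, whereas real $s$ give $j\ge1728$. If $D$ is even, then $D\ne-4$ and the class number of $4D$ is twice that of $D$. One of the three quotients of $E_s$ by a point of order $2$ has discriminant $4D$, and it is defined over $\IQ(s)$. This proves the claim. So another conjugate of $s$ has the same $j$. Among the five candidates only $s/(s-1)$ has positive valuation.
\end{proof}

We now prove Theorem \ref{thm:23rat}. The case $t=\alpha$ is clear, so consider a solution with $t\ne\alpha$. By Lemma \ref{lem:rat}, $t$ is irrational and $\alpha=\pm2^a$. The second map in (\ref{eq:sym}) preserves our problem, so we may assume $a\ge0$. As $t$ is irrational, $4P\ne0$.

\subsection{The abscissa $-1$}
Put $u=1-t$ and view $P$ as the point $(2,*)$ on $E_u$. Let $v\mid2$ be arbitrary. By Lemma \ref{lem:rat}(i) we have $v(u)=2$.

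Every torsion point $Q$ on $E_u$ with $2Q\ne0$ has $v(x(Q))=1$. Indeed $v(x(Q))<1$ would give $v(x(2Q))<0$, and if $v(x(Q))>1$ the same applies to $Q+(0,0)$. Therefore
\[
v(x(2Q))=2v(x(Q)^2-u)-4.
\]
Taking $Q=P$ gives $v(u-4)=\frac52$.

Suppose that $4P\ne(1,0)$. Then $v(x(4P))\ge1$, so $x_2=x(2P)$ satisfies $v(x_2^2-u)\ge\frac52$. Hence $v(x_2^2-4)\ge\frac52$ and $v(x_2-2)\ge\frac54$. From
\begin{equation}\label{eq:g03}
x_2-2=\frac{g_0(2,u)}{8(2-u)},\qquad g_0(2,u)-g_3(2,u)=8(3u-4)
\end{equation}
and $v(3u-4)=\frac52$ we get $v(g_3(2,u))\ge\frac{21}4$. So $\mu=u^2/(u-1)$ satisfies
\begin{equation}\label{eq:mu}
v(\mu-16)>5\qquad\text{for all }v\mid2.
\end{equation}

Apply (\ref{eq:J}) to $s=1+t$, for which $E_s\cong E_{-t}$. Here $c=\mu-4$ has valuation $2$ at all $v\mid2$. So $J(c)$ and $J(16/c)$ have valuation $6$. By Lemma \ref{lem:local}(i) the $2$-isogenous curves $E_s$ and $E_s'$ both have odd conductor, hence the same discriminant. Thus $J(16/c)=J(c')$ for a conjugate $c'=\mu'-4$ of $c$. By its Newton polygon, the cubic equation $J(X)=J(16/c)$ has only one root of positive valuation. So $c'=16/c$, that is,
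\[
\mu\mu'=4(\mu+\mu').
\]
By (\ref{eq:mu}) the two sides have valuations $8$ and $7$, a contradiction.

Thus $4P=(1,0)$, which is equivalent to $(x_2-1)^2=1-u$. As $x_2-1=u^2/(8(2-u))$, this is the equation $(t-1)^4=64t(t+1)^2$. Conversely its roots give $n=8$. They satisfy $t+1/t=34\pm16\sqrt5$, so that
\[
j(E_{-t})=256\frac{(t+1/t+1)^3}{t+1/t+2}=632000\pm282880\sqrt5.
\]
These are the singular moduli of discriminant $-20$.

\subsection{Even abscissas}
It remains to exclude $a\ge1$. By Lemmas \ref{lem:rat}(i) and \ref{lem:local}(iii), $t$ is conjugate to
\[
t'=-t/(1+t)\ne t.
\]
If $t$ is quadratic, its minimal polynomial is therefore $X^2-cX-c$ with $c=t^2/(1+t)$. The last two coefficients of $g_0,g_1,g_2,g_3$ agree at $x=\alpha$ only if $\alpha$ is a root of
\[
x^2-2,\qquad x^3+6x-4,\qquad x^2-4x-6,\qquad x^3+4x^2-6x+4
\]
respectively. None of these has a rational root. Hence $6P\ne0$.

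\emph{First let $\alpha=2$}, and take $v\mid2$. Then $v(t)=2$ and $c=t^2/(1+t)$ has valuation $4$. By (\ref{eq:J}) we have $v(j(E_{-t}'))=3v(c+16)-4\ge8$. By Lemma \ref{lem:local}(i) this is at least $15$, so $v(t^2+16t+16)\ge\frac{19}3$. Subtracting $32t$ gives $v(g_3(2,t))\ge\frac{19}3$. From $(t-4)^2=g_3(2,t)+8t$ we get $v(t-4)=\frac52$. Then $v(g_0(2,t))=\frac{11}2$ by the second identity in (\ref{eq:g03}). Now (\ref{eq:mult}) gives
\[
v(x(3P)-t)\ge1+\tfrac{38}3-11>2.
\]
So the non-zero torsion point $3P+(t,0)$ has non-integral abscissa, against Lemma \ref{lem:int}.

\emph{Now let $\alpha\ne2$.} Then $\alpha-1$ has an odd prime factor $p$. Fix $v\mid p$, put $b=v(\alpha-1)$, and let $t$ run through its conjugates. The point
\[
R=(\xi,*)\in E_{1-t},\qquad\xi=\frac{1-t}{1-\alpha},
\]
corresponds to $P+(1,0)$. Its order $l$ is the same for all conjugates and divides neither $4$ nor $6$. Put $w=v(1-t)$ and $w'=v(1-t')$. By Lemma \ref{lem:int} we have $v(\xi)\ge-\frac12$, so $w>0$, and likewise $w'>0$. The identity
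\begin{equation}\label{eq:three}
2(1-t)+(1+t)(1-t')=3
\end{equation}
forces $p=3$. As $l\ne3$, Lemma \ref{lem:int} now gives $w\ge b-\frac13$. By Lemma \ref{lem:local}(ii) all conjugates lie in $\IQ_9$, so $w,w'\ge b$. Then (\ref{eq:three}) gives $\min\{w,w'\}=b=1$. Hence $\alpha\in\{-2,4\}$.

Take a conjugate with $w=1$. Then $R$ reduces to a smooth point of the nodal cubic $y^2=x^2(x-1)$. If $\xi\equiv1\bmod3$, then $2R$ reduces to $0$ and $v(x(2R))\le-1$, so $6R=0$ by Lemma \ref{lem:int}. Hence $\xi\not\equiv1$, and $R$ is defined over an unramified field. There the kernel of reduction is torsion-free by Lemma \ref{lem:int}, so the reduction of $R$ has order $l$.

A smooth point of the nodal cubic with abscissa in $\IF_q$ has order dividing $q-1$ or $q+1$. Therefore $l\in\{5,8,10\}$, and the residue of $\xi$ is not in $\IF_3$. By (\ref{eq:three}) this excludes $w'>1$. So $w=1$ for every conjugate.

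The nodal cubic has four smooth points of order $l$, so only two residues are possible for $\xi$. Let $\psi_l(X,t)$ be the division polynomial whose roots are the abscissas of the $Q\in E_t$ with $lQ=0\ne2Q$. Then $\xi$ is a root of
\[
\psi_l(X,(1-\alpha)X)\equiv\psi_l(X,0)\bmod3.
\]
The two residues are simple roots of the right-hand side, since $3\nmid l$ and they belong to smooth points. By Hensel's lemma $t$ has at most two conjugates.

So $t$ is quadratic, with $c=-tt'=\pm2^{2v_2(t)}$ for $v_2\mid2$. By Lemma \ref{lem:rat}(i) we have $v_2(t)=2$ if $\alpha=-2$, and $3\le v_2(t)\le4$ if $\alpha=4$. Hence $(1-t)(1-t')=1-2c$ is one of
\[
-31,\quad33,\quad-127,\quad129,\quad-255,\quad257,\quad-511,\quad513.
\]
None has $3$-adic valuation $w+w'=2$. This proves Theorem \ref{thm:23rat}.\qed

\section{$(\alpha,*)$ is torsion and $E_{-t}$ has CM $\{2,3\}$: arbitrary $\alpha$}

Finally we drop all hypotheses on the abscissa.

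\begin{theorem}\label{thm:23all}
For each $\alpha\in\IC\ssm\{0,1\}$ there are at most $10^{20}$ values $t\in T(\alpha)\ssm\{-1\}$ such that $E_{-t}$ has CM.
\end{theorem}

These values are permuted by conjugation over $\IQ(\alpha)$. So $[\IQ(t):\IQ]\le10^{20}[\IQ(\alpha):\IQ]$, and the solutions $t=\alpha$ show that a linear bound is best possible. The class number of $D$ obeys the same bound. Hence $|D|$ is effectively bounded in terms of the degree of $\alpha$, by the theorem of Goldfeld, Gross and Zagier \cite{Oes}. The height of $\alpha$ is bounded in terms of that of $t$ by \cite[Section 5.1]{HJM}. Thus the solutions $(\alpha,t)$ with $\alpha$ of given degree form a finite set, which can be determined effectively.

For the proof we may assume that $\alpha$ is algebraic. Let $\Sigma$ be the set to be counted. For a prime $p$ let $p^m$ be the exact power of $p$ dividing $f$. Call $t\in\Sigma$ \emph{$p$-exceptional} if
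\[
|D|\le4p^{2m+2}\qquad\text{or}\qquad n\mid2p^m.
\]
We will show for $p=5$ and $p=13$ that
\begin{equation}\label{eq:goal}
\#\{t\in\Sigma:\ t\text{ is not $p$-exceptional}\}\le144p^{16}+10^{15}.
\end{equation}

This suffices. Indeed, let $t$ be exceptional for both primes. If the first alternative holds at $5$, then $13\nmid f$, so $|D|\le676$ or $n=2$. If the second holds at $5$ and the first at $13$, then $5^3\nmid f$, so $n\mid50$. If the second holds at both, then $n=2$. With Lemma \ref{lem:rel}, this leaves at most $6\cdot676^2+2^9\cdot50^2<10^7$ values. As $144\cdot13^{16}<9.6\cdot10^{19}$, the total is below $10^{20}$.

From now on $p\in\{5,13\}$. Let $k=\overline\IF_p$, let $W$ be its ring of Witt vectors with Frobenius $\phi$, and let $L$ be the fraction field of $W$. Put $L_m=L(\mu_{p^m})$. Fix embeddings $\IQbar\subset\IQbar_p\subset\overline L$, and let $\cO$ be the valuation ring of $\overline L$.

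The Hasse invariant of $E_\lambda$ is
\[
H(\lambda)=\sum_i\binom{(p-1)/2}{i}^2\lambda^i.
\]
Its roots in $k$ are simple and lie in $\IF_{p^2}$. We chose our two primes because
\begin{equation}\label{eq:coprime}
H(-\lambda)\text{ is coprime to }\lambda(1-\lambda)H(\lambda)\text{ modulo }p.
\end{equation}
For $p=5$ this is clear from $H=1+4\lambda+\lambda^2$. For $p=13$ the odd and even parts of $H$ are $10\lambda(1+\lambda^2+\lambda^4)$ and $1+4\lambda^2+4\lambda^4+\lambda^6$. The latter equals $1$ or $-2$ at the roots of the former, and $H(-1)=-20\ne0$.

\subsection{Using the Galois action}

\begin{lemma}\label{lem:nonsplit}
There are fewer than $4\cdot10^{14}$ values $t\in\Sigma$ for which $p$ does not split in $K$.
\end{lemma}
\begin{proof}
Here $E_{-t}$ has supersingular reduction. By (\ref{eq:coprime}), $E_t$ has good ordinary reduction. Fix lifts of Frobenius $\sigma_1,\sigma_2\in\Gal(\IQbar_p/\IQ_p)$ with $\chi_p(\sigma_i)=i$. The quadratic extensions of $\IQ_p$ are generated by $\sqrt2$, $\sqrt{2p}$ and $\sqrt p$. The first two are moved by $\sigma_1$ and the third by $\sigma_2$. So by Lemma \ref{lem:cm}(i) one of the two elements $\tau=\sigma_i^2$ fixes $t$. Put $\kappa=\chi_p(\tau)\in\{1,4\}$.

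Let $X^2-aX+p^2$ be the Frobenius polynomial of the reduction of $E_t$ over $\IF_{p^2}$, with unit root $\pi$. By the Weil pairing, $\tau$ acts as $\kappa/\pi$ on the torsion in the kernel of reduction. Hence $\Pi(\tau)P=0$ for
\[
\Pi(X)=(X^2-aX+p^2)(p^2X^2-a\kappa X+\kappa^2).
\]
If $\alpha,\tau\alpha,\dots,\tau^4\alpha$ are distinct, this is a relation as in Lemma \ref{lem:rel}. Otherwise let $e\le4$ be the period of $\alpha$ under $\tau$. Then $\tau^eP=\pm P$, and we replace $\Pi$ by its remainder modulo $X^e\mp1$. The remainder is non-zero, as the complex roots of $\Pi$ have modulus $p$ or $\kappa/p$.

The choices of $\tau$, of $a$ and of the sign give at most $4(4p+1)$ relations. Each has at most $2^9(p+1)^4(p+4)^4$ solutions.
\end{proof}

From now on we consider only those $t\in\Sigma$ which are not $p$-exceptional and for which $p$ splits in $K$. By Deuring, the reduction of $E_{-t}$ is ordinary with discriminant $D/p^{2m}$. If $t$ reduced to a root of $(1-\lambda)H(\lambda)$, that reduction would be defined over $\IF_{p^2}$, giving $|D|/p^{2m}\le4p^2$. So $E_t$ also has good ordinary reduction.

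By Serre--Tate theory, recalled in (b) below, $t\in L_m$. If $\tau\in\Gal(\overline L/L_m)$, then $\tau P-P$ lies in the torsion of the kernel of reduction of $E_t$. On this $p$-group $\tau$ acts as $\chi_p(\tau)$.

\begin{lemma}\label{lem:inertia}
Fewer than $10^6$ of these $t$ have $\alpha\notin L_m$.
\end{lemma}
\begin{proof}
If $\alpha\notin L(\mu_{p^\infty})$, fix $\tau$ that is trivial on this field and moves $\alpha$. Then $\tau^2P-2\tau P+P=0$ for all our $t$, and Lemma \ref{lem:rel} applies.

Otherwise let $c$ be minimal with $\alpha\in L_c$. We must count the $t$ with $m<c$. Fix $\tau\in\Gal(\overline L/L)$ such that $g=\chi_p(\tau)$ equals $2$ if $c=1$, and $1+p^{c-1}$ if $c\ge2$. Then $\tau$ generates $\Gal(L_c/L_{c-1})$, of order $e$ say. So $\tau$ fixes $t$ and moves $\alpha$, and $\tau^eP=\pm P$. Hence
\[
0=(\tau^{2e}-1)P=\frac{g^{2e}-1}{g-1}(\tau P-P).
\]
The integer factor is divisible by $p$ exactly once. So $p\,\tau P-pP=0$, and Lemma \ref{lem:rel} applies again.
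\end{proof}

Let $\Sigma'$ be the set of remaining $t$, for which $\alpha\in L_m$. For these $2P$ does not reduce to $0$. Otherwise $2P$ has order $p^i$, and $\Gal(\overline L/L_m)$ acts on it both through $\chi_p$ and through $\pm1$. This forces $i\le m$, so $t$ would be exceptional. We may assume that $\Sigma'$ is non-empty. Then $\alpha$ and $\alpha-1$ are units of $\cO$, and
\[
\Delta(\lambda)=\lambda(1-\lambda^2)(\alpha-\lambda)H(\lambda)H(-\lambda)
\]
takes unit values on $\Sigma'$. To prove (\ref{eq:goal}) it remains to show $\#\Sigma'\le144p^{16}$.

\subsection{Serre--Tate coordinates}
Let $\theta\in k$ with $\Delta(\theta)\ne0$, choose a lift $\lambda_0\in W$, and put $A=W[[\lambda-\lambda_0]]$. Then $E_\lambda$ over $A$ is the universal deformation of $E_\theta$. A superscript $\phi$ on a power series means that $\phi$ is applied to its centre and coefficients. We use three standard facts, for which see \cite{Katz}, \cite{Dwork} and \cite[Sections 8.7--8.9]{KM}.

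\begin{enumerate}
\item[(a)] There is $q$ with $A=W[[q-1]]$ such that the $p$-divisible group of $E_\lambda$ is
\[
(\Gm\times\IQ_p)/\{(q^a,-a):a\in\IZ_p\}.
\]
If $u$ is the coordinate of $\Gm$, then $dx/y=F\,du/u$ with $F\in A^\times$ and $F^{p-1}H\equiv1\bmod p$. We have $dq/q=d\lambda/\rho$, where $\rho=\gamma\lambda(1-\lambda)F^2$ and $\gamma\in\IZ_p^\times$. The Legendre operator $\cL z=(\lambda(1-\lambda)z')'-z/4$ kills $F$ and $F\log q$.
\item[(b)] If a lift $E_s$ of $E_\theta$ has CM, then $q(s)$ is a root of unity. Its order is the exact power of $p$ in the conductor.
\item[(c)] The quotient of $E_\lambda$ by its canonical subgroup has Legendre parameter $\Phi(\lambda)\equiv\lambda^p\bmod p$. Here $\Phi$ lies in the $p$-adic completion of $\IZ_p[\lambda,1/(\lambda(1-\lambda)H)]$, and $q^\phi(\Phi)=q^p$.
\end{enumerate}

The modular equation of level $p$ for $\lambda$ has degree $p+1$ in each variable and is congruent to $(X^p-Y)(X-Y^p)$ modulo $p$. Substituting $(\lambda,\Phi)$ shows that
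\begin{equation}\label{eq:degPhi}
(\lambda-\lambda^{p^2})(\Phi-\lambda^p)/p\ \text{ is modulo $p$ a polynomial of degree at most }(p+1)^2.
\end{equation}
For $E_{-\lambda}$ we write $Q$, $G$, $\rho_-=\gamma\lambda(1+\lambda)G^2$ and $\Psi(\lambda)=-\Phi(-\lambda)$ in place of $q,F,\rho,\Phi$. Differentiating the last identity in (c) gives
\begin{equation}\label{eq:dPhi}
\Phi'/p\equiv\rho^{p-1},\qquad\Psi'/p\equiv\rho_-^{p-1}\pmod p.
\end{equation}

Let $\overline P\in E_\theta(k)$ have order $n_0>2$. Choose $\beta\in\IQ_p$ representing its $p$-primary part. As torsion prime to $p$ lifts uniquely, (a) identifies the formal neighbourhood of $\overline P$ with $\Gm\times\{\beta\}$. This gives a coordinate $u(x,\lambda)$ there, a power series over $W$, with
\begin{equation}\label{eq:B}
\frac{du}u=\frac{dx}{yF}+B\,d\lambda
\end{equation}
for some power series $B(x,\lambda)$. Multiplication by $n_0$ sends the point with coordinate $u$ to $u^{n_0}q^a\in\Gm$, where $a=n_0\beta$. If $p\mid n_0$ then $a\in\IZ_p^\times$. If not, we may take $\beta=a=0$.

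Let $M(\xi,\lambda)=\omega/\psi^2$ express $x(pR)$ in terms of $\xi=x(R)$. Here $\omega,\psi\in\IZ[\xi,\lambda]$ have total degrees $p^2$ and $(p^2-1)/2$, and $\omega$ is monic of degree $p^2$ in $\xi$. Also $\partial_\xi M\equiv0\bmod p$. Suppose $p\overline R=\overline P$. Let $r$ be the coordinate at $\overline R$ attached to $\beta'$, and take $\beta=p\beta'$. Then
\begin{equation}\label{eq:power}
u(M(\xi,\lambda),\lambda)=r(\xi,\lambda)^p.
\end{equation}
Pulling back (\ref{eq:B}) therefore gives, at $x=M(\xi,\lambda)$,
\begin{equation}\label{eq:Balg}
\partial_\lambda M\equiv-yFB\pmod p.
\end{equation}

\begin{lemma}\label{lem:nonzero}
Let $\overline P$ have abscissa $\overline\alpha$, the residue of $\alpha$, and let $\beta$ be any representative. Reduce modulo $p$ and put $x=\overline\alpha$, so that $y,F,G,B\in k[[\lambda-\theta]]$. Then $G^2\notin k(\lambda,y,F)$, and for every $\eta\in k$ the series $\rho_-B+\eta/(yF)$ is non-constant.
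\end{lemma}
\begin{proof}
Choose a root of $H(-\lambda)$ other than $\overline\alpha$. By (\ref{eq:coprime}) the field $k(\lambda,y,F)$ is unramified above it. But there $G^2$ has order $-2/(p-1)\notin\IZ$. This is the first claim.

By Manin \cite{Manin}, the map $P\mapsto\cL\int_0^Pdx/y$ on sections is given by a differential-algebraic formula and is additive. We have
\[
\cL(1/y)=\partial_x\Bigl(\frac y{2(x-\lambda)^2}\Bigr),
\]
so its value on a section with constant abscissa $x$ is $y/(2(x-\lambda)^2)$. Take such a section $P$ over $A$ through $\overline P$. The formal elliptic logarithm of $n_0P$ is $n_0F\log u+aF\log q$. Hence $\cL(F\log u)=y/(2(x-\lambda)^2)$. As $\cL F=0$, this says
\begin{equation}\label{eq:manin}
\bigl(\lambda(1-\lambda)F^2B\bigr)'=\frac{Fy}{2(x-\lambda)^2},
\end{equation}
an identity in $A$ which we reduce modulo $p$.

If $\rho_-B+\eta/(yF)=b\in k$, then
\[
\lambda(1-\lambda)F^2B=\frac{1-\lambda}{\gamma(1+\lambda)}\Bigl(b\frac{F^2}{G^2}-\eta\frac F{yG^2}\Bigr).
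\]
The logarithmic derivatives of $y,F,G$ lie in $k(\lambda)$. So the left side of (\ref{eq:manin}) lies in $G^{-2}k(\lambda,y,F)$. The right side is a non-zero element of $k(\lambda,y,F)$. This contradicts the first claim.
\end{proof}

\subsection{Four congruences}
Let $\cB$ be the algebra over $\cO[\lambda,1/\Delta]$ with generators $y,F_0,G_0,\xi$ and relations
\[
y^2=\alpha(\alpha-1)(\alpha-\lambda),\qquad F_0^{p-1}H(\lambda)=G_0^{p-1}H(-\lambda)=1,\qquad\omega=\alpha\psi^2.
\]
It is free of rank less than $2p^4$. As $\omega$ and $\psi$ have no common zero on a smooth fibre, $\psi$ is a unit in $\cB$ and $M=\alpha$. For $\eta\in\cO$, $b_1\in\IF_p^\times$ and $b_2\in\IF_p$ define elements of $\cB/p\cB$ by
\begin{align*}
\Theta_1&=\eta-b_1\lambda(1+\lambda)G_0^2\,\partial_\lambda M-b_2yF_0, & \Theta_2&=(1+\lambda)G_0^2-b_2(1-\lambda)F_0^2,\\
\Theta_3&=(\Phi-\Psi)/p, & \Theta_4&=\bigl(M(\xi^p,\Psi)-\phi(\alpha)\bigr)/p.
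\end{align*}
The last is used only if $\alpha\in W$. Explicitly,
\begin{equation}\label{eq:theta4}
\Theta_4=\frac{M(\xi^p,\lambda^p)-M^p}p+\frac{\Psi-\lambda^p}p(\partial_\lambda M)^p+\frac{\alpha^p-\phi(\alpha)}p.
\end{equation}
We say that $t$ \emph{solves} $\Theta_i$ if $v(\Theta_i)\ge\frac34$ at some $\cO$-point of $\cB$ with $\lambda=t$.

\begin{lemma}\label{lem:count}
For fixed $\eta,b_1,b_2$, each $\Theta_i$ is solved by at most $72p^{14}$ elements of $\Sigma'$.
\end{lemma}
\begin{proof}
First we show that $\Theta_i$ vanishes on no irreducible component of ${\rm Spec}(\cB\otimes k)$. Choose a closed point of a component. It determines $\theta$, $\overline P$ and $\overline R$ with $p\overline R=\overline P$, and we use the coordinates above. In the completed local ring, $F_0$ and $G_0$ equal $F$ and $G$ up to factors in $\IF_p^\times$. By flatness, a non-zero element of $k[[\lambda-\theta]]$ does not vanish on the component. So the claim for $\Theta_1$ follows from (\ref{eq:Balg}) and the second part of Lemma \ref{lem:nonzero}. The first part gives the claim for $\Theta_2$. With (\ref{eq:dPhi}) it also shows that $\Theta_3$ has non-zero derivative.

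For $\Theta_4$ note that $r^\phi(\xi^p,\Psi)\equiv r^p\bmod p$. Raising this to the power $p$ and using (\ref{eq:power}) gives
\[
u^\phi(M(\xi^p,\Psi),\Psi)\equiv u(M,\lambda)^p\pmod{p^2}.
\]
Put $U(\lambda)=u(\alpha,\lambda)$. On the locus $M=\alpha$ we obtain
\[
\bigl(U^p-U^\phi(\Psi)\bigr)/p\equiv\Theta_4\cdot(\partial_xu^\phi)(\phi(\alpha),\Psi)\pmod p.
\]
The left side is a series in $\lambda$ alone. If $\Theta_4$ vanished on our component, we would thus have $U^p\equiv U^\phi(\Psi)\bmod p^2$. Taking logarithmic derivatives and using (\ref{eq:dPhi}) gives $B\equiv\rho_-^{p-1}B^p\bmod p$. Then $\rho_-B$ is constant modulo $p$, against Lemma \ref{lem:nonzero}.

Next we take norms. The elements $\lambda,\xi,y,H(\lambda)F_0,H(-\lambda)G_0$ are integral over $\cO[\lambda]$. At $\lambda=\infty$ their conjugates have poles of order at most $1,1,1,p,p$, and we give them these weights. Multiply $\Theta_1,\Theta_2$ by $H(\lambda)^2H(-\lambda)^2\psi^3$, and $\Theta_3,\Theta_4$ by $(\lambda-\lambda^{p^2})\psi^{4p}$. By (\ref{eq:degPhi}) and (\ref{eq:theta4}), each product is represented by a polynomial over $\cO$ in the five elements, of weight at most $3p^3$. Its norm is a polynomial $N\in\cO[\lambda]$ of degree at most $\delta=6p^7$. By the first step, the reduction of $N$ is non-zero.

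If $t$ solves $\Theta_i$, then $v(N(t))\ge\frac34$. So $v(t-z)\ge3/(4\delta)$ for one of the at most $\delta$ roots $z\in\cO$ of $N$. If $t,t'\in\Sigma'$ belong to the same $z$, then by (b) the quotient $\zeta=Q(t)/Q(t')$ is a root of unity of some order $p^e$, and $v(\zeta-1)\ge3/(4\delta)$. For $e\ge1$ this means $p^e-p^{e-1}\le4\delta/3$. So always $p^e\le2\delta$. As $Q$ is injective on the residue disc, each $z$ accounts for at most $2\delta$ values. The total is at most $2\delta^2=72p^{14}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:23all}]
We show that each $t\in\Sigma'$ solves some $\Theta_i$. Let $\overline P$ be the reduction of $P$, of order $n_0$, and take $\beta=0$ if $p\nmid n_0$. Since $P$ is torsion,
\begin{equation}\label{eq:tors}
u(\alpha,t)^{n_0}q(t)^a\ \text{ is a root of unity of $p$-power order in }L_m.
\end{equation}
By Hensel's lemma we can choose values of $F_0,G_0$ above $\lambda=t$ which are congruent to $F(t),G(t)$ modulo $p$.

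\emph{Suppose $m\ge1$.} Let $\zeta$ be a primitive $p^m$-th root of unity, fixed once for each $m$. The different of $L_m/L$ has valuation $m-1/(p-1)\ge\frac34$. So there is a continuous $W$-linear derivation
\[
\partial:W[\zeta]\to\cO/p^{3/4}\cO,\qquad\partial\zeta=\zeta.
\]
Put $\eta=\partial\alpha$. It vanishes if $\alpha\in L_{m-1}$, because then $\alpha\in W[\zeta^p]$. So $\eta$ takes at most two values as $t$ runs through $\Sigma'$, and we fix lifts of them to $\cO$. By (b), $Q(t)$ is a primitive $p^m$-th root of unity. Hence
\[
\partial t=b_1t(1+t)G(t)^2\qquad\text{with }b_1\in\IF_p^\times.
\]

Now take the logarithmic derivative in (\ref{eq:tors}). If $p\mid n_0$, then $a$ is a unit and we get $\partial t/\rho(t)\in\IF_p$. So $t$ solves some $\Theta_2$. If $p\nmid n_0$, we get
\[
\frac\eta{yF(t)}+B(\alpha,t)\,\partial t\in\IF_p.
\]
Choose $R$ with $pR=P$ whose reduction has order prime to $p$, and put $\xi=x(R)$. Then (\ref{eq:Balg}) shows that $t$ solves some $\Theta_1$.

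\emph{Suppose $m=0$.} Then $\alpha,t\in W$, and the root of unity in (\ref{eq:tors}) is $1$. As $Q(t)=1$, we have $Q^\phi(\phi(t))=1=Q^\phi(\Psi(t))$. So $\phi(t)=\Psi(t)$.

If $p\mid n_0$, then (\ref{eq:tors}) gives $q(t)\equiv1\bmod p^2$. The same reasoning with $q$ then gives $\phi(t)\equiv\Phi(t)\bmod p^2$. So $t$ solves $\Theta_3$.

If $p\nmid n_0$, then $n_0P=0$. So $P=pR$ for a multiple $R$ of $P$, and $\xi=x(R)\in W$. Apply $\phi$ to $M(\xi,t)=\alpha$. Since $\phi(\xi)\equiv\xi^p$ and $\partial_\xi M\equiv0$ modulo $p$, we get $M(\xi^p,\Psi(t))\equiv\phi(\alpha)\bmod p^2$. So $t$ solves $\Theta_4$.

In all we have used at most $2p(p-1)+p+2\le2p^2$ elements $\Theta_i$. Lemma \ref{lem:count} gives $\#\Sigma'\le144p^{16}$. Together with Lemmas \ref{lem:nonsplit} and \ref{lem:inertia} this proves (\ref{eq:goal}), and hence the theorem.
\end{proof}

\end{document}
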